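# Minimax Two-Sided Tests for Instrumental Variables Regression with Arbitrary Error Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how much power is attainable when testing the coefficient of an endogenous variable in an instrumental variable (IV) regression with heteroskedastic and autocorrelated errors. The finite-sample theory takes the errors to be normal with known long-run variance. It does not restrict that variance, the number $k$ of instruments, or their strength. The difficulty of an alternative $\beta$ is governed by a number $d=d(\beta)\in(0,k]$, computed from the canonical correlations between the moment conditions at $\beta$ and at the null. Even for known $\beta$, power uniformly over the first stage requires the Anderson–Rubin noncentrality $\lambda$ to be of order $1+\sqrt d$.

We propose a standardized conditional likelihood ratio test. It is exactly similar and unbiased. It detects every alternative for which $\lambda$ exceeds a fixed multiple of $\ell+\sqrt{d\ell}$, where $\ell=\log(ek/\max\{d,1\})$. We prove that this rate cannot be improved, for any $k$ and $d$. If the variance is within a bounded factor of a Kronecker product, the same test attains the rate $1+\sqrt d$. If in addition $d/k\to0$, it attains the exact two-sided maximin power envelope.

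The leading existing tests do not adapt in this way. In some designs the new test has power tending to one as soon as $\lambda/\log k$ diverges. In the same designs the Anderson–Rubin, score, conditional linear combination, conditional likelihood ratio and conditional integrated likelihood tests have no power beyond size while $\lambda=o(\sqrt k)$.

## 1. Introduction

Conventional inference in an instrumental variable (IV) model breaks down when the instruments are weak; see Dufour (1997) and Staiger and Stock (1997). Many tests now control size at any instrument strength. The applied researcher has to choose among them, and the choice should rest on power.

With homoskedastic errors the choice is well understood. The Anderson and Rubin (1949) (AR) test is optimal among unbiased tests when there is one instrument. With $k>1$ instruments, Andrews, Moreira and Stock (2006), hereafter AMS06, use orthogonal invariance to construct a power envelope. They find numerically that the conditional likelihood ratio (CLR) test of Moreira (2003) is close to it, a finding qualified by Andrews, Marmer and Yu (2019). Andrews and Stock (2007) study optimality as $k$ grows.

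With heteroskedastic and autocorrelated (HAC) errors there are many proposals and no comparable theory. Kleibergen (2005) gives score (LM) and conditional quasi-likelihood ratio (CQLR) tests. I. Andrews (2016) studies conditional linear combination (CLC) tests. Andrews and Mikusheva (2016) extend the CLR test. Moreira and Moreira (2019), hereafter MM, show that the invariance argument of AMS06 needs a Kronecker product variance. They maximize weighted-average power subject to a strong unbiasedness (SU) condition. Moreira, Sharifvaghefi and Ridder (2020) propose the conditional integrated likelihood (CIL) test. A weighted-average criterion, however, gives no guarantee at a particular alternative, and the pointwise envelope of MM is traced by tests that know the direction of the first stage.

The closest work is Moreira, Ridder and Sharifvaghefi (2026). They separate null and alternative by the AR noncentrality $\lambda$, as we do. For a given $k$, they show that CLR power tends to one with $\lambda$, while LM and CQLR power need not. Their bound for the CLR test becomes informative when $\lambda$ is of order $k\log k$. It leaves open how large $\lambda$ has to be, and which test needs the least. We answer both questions.

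We first find the maximin power envelope at each alternative $\beta$. It is governed by $\lambda^2/(\lambda+d(\beta))$, where $d(\beta)$ is an effective number of degrees of freedom computed from the variance matrix. We give finite-sample bounds for every design, and an exact limit formula.

Our main result concerns unknown $\beta$. We divide the likelihood ratio at each $\beta$ by
$$\rho=\ell+\sqrt{d\,\ell},\qquad \ell\le\log\frac{ek}{\max\{d,1\}},$$
maximize over $\beta$, and use a conditional critical value. The resulting test is similar and unbiased. Its probability of a type II error is at most $C\alpha^{-1}e^{-\lambda/(C\rho)}$ at every parameter value, with a constant $C$ that depends on nothing. A matching lower bound shows that the logarithm is unavoidable under general HAC errors. It is absent under homoskedasticity, and the new test pays only a constant when heteroskedasticity is bounded. In contrast, the AR, LM, CQLR, CLC, CLR and CIL tests can all need $\lambda$ of order $\sqrt k$ where $\log k$ suffices.

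Several of our tools are borrowed. Mixture lower bounds and logarithmic costs of adaptation are classical in Gaussian testing; see Spokoiny (1996) and Ingster and Suslina (2003). Calibrating a maximum scale by scale follows multiscale testing, as in Dümbgen and Spokoiny (2001). The role of $\sqrt k$ with many weak instruments is established by Mikusheva and Sun (2022). The fact specific to our problem is geometric. Whatever the variance, the projection matrices that describe the model trace a curve of length at most $2\pi k$ in the nuclear norm. We prove this by the factorization method of Potapov (1955), and combine it with the chaining inequality of Dirksen (2015).

Section 2 sets up the model and defines $d(\beta)$. Section 3 derives the envelope. Section 4 presents the new test and its optimality. Section 5 contains asymptotic results, including estimated variances. Section 6 compares power with existing tests, and Section 7 concludes. The appendices contain the proofs.

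## 2. The IV Model and Statistics

The model is
$$y_1=y_2\beta+u,\qquad y_2=Z\Pi+v_2,$$
where $Z$ is a nonrandom $n\times k$ matrix of full column rank and any covariates have been partialled out. We test $H_0:\beta=\beta_0$ against $H_1:\beta\ne\beta_0$ at level $\alpha\in(0,1)$. Let $R=(Z'Z)^{-1/2}Z'[y_1,y_2]$, $\mu=(Z'Z)^{1/2}\Pi$, $a=(\beta,1)'$ and $b=(1,-\beta)'$. As in MM, we assume until Section 5.2 that
$$\operatorname{vec}(R)\sim N(a\otimes\mu,\Sigma),\qquad \mu\in\mathbb R^k, \tag{2.1}$$
with $\Sigma$ known and positive definite.

A subscript $0$ refers to $\beta_0$. Write $\Sigma_{\beta\beta}=\operatorname{Var}(Rb)$, $\Sigma_{0\beta}=\operatorname{Cov}(Rb_0,Rb)$ and $D=[(a_0'\otimes I_k)\Sigma^{-1}(a_0\otimes I_k)]^{1/2}$. MM transform $R$ into
$$S=\Sigma_{00}^{-1/2}Rb_0,\qquad T=D^{-1}(a_0'\otimes I_k)\Sigma^{-1}\operatorname{vec}(R).$$
The vector $X=(S',T')'$ equals $\Gamma\Sigma^{-1/2}\operatorname{vec}(R)$ for an orthogonal matrix $\Gamma$. Hence
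$$X=m+U,\qquad U\sim N(0,I_{2k}),\qquad m=(\nu',\tau')',$$
where $\nu=(\beta-\beta_0)\Sigma_{00}^{-1/2}\mu$. The AR noncentrality is
$$\lambda(\beta,\mu)=\|\nu\|^2=(\beta-\beta_0)^2\mu'\Sigma_{00}^{-1}\mu.$$
For given $\beta$ and $\Pi$, it grows in proportion to the sample size.

Under the null, $\nu=0$ and $\tau=D\mu$ is unrestricted, so $T$ is sufficient and complete. In particular, every alternative has a *matched null* under which $T$ has the same distribution.

As $\mu$ varies, $m$ ranges over a $k$-dimensional subspace $L_\beta$. Let $P_\beta$ be the orthogonal projection on it, so that $P_0=\operatorname{diag}(0,I_k)$. The map $\beta\mapsto P_\beta$ extends continuously to $\beta=\infty$. Since $(Rb)'\Sigma_{\beta\beta}^{-1}Rb=\|(I-P_\beta)X\|^2$, twice the log-likelihood ratio of $\beta$ against $\beta_0$, with $\mu$ concentrated out, is
$$W_\beta(S,T)=S'S-(Rb)'\Sigma_{\beta\beta}^{-1}Rb=X'(P_\beta-P_0)X. \tag{2.2}$$
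The existing tests use the statistics
$$AR=S'S,\qquad LM=\frac{(S'\Sigma_{00}^{-1/2}D^{-1}T)^2}{\|\Sigma_{00}^{-1/2}D^{-1}T\|^2},\qquad LR=\sup_\beta W_\beta,$$
$$IL=\int e^{W_\beta/2}\,\big|(a'\otimes I_k)\Sigma^{-1}(a\otimes I_k)\big|^{-1/2}\,|\beta-\beta_0|^{k-2}\,d\beta .$$
The CLR and CIL tests compare $LR$ and $IL$ with their null $1-\alpha$ quantiles given $T$. The CQLR and CLC tests are functions of $(AR,LM,T)$. A test $\phi$ is SU if $E\phi=\alpha$ and $E\phi S=0$ at every point of the null.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_1$ the nuclear norm (the sum of singular values). We write $\Phi$ for the standard normal distribution function, $z_\alpha$ for its $1-\alpha$ quantile, and $G(h)=P(|N(h,1)|>z_{\alpha/2})$. The letter $C$ denotes a universal constant that may change from line to line.

### 2.1 Effective Degrees of Freedom

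Define
$$d(\beta)=k-\operatorname{tr}\big(\Sigma_{00}^{-1}\Sigma_{0\beta}\Sigma_{\beta\beta}^{-1}\Sigma_{0\beta}'\big). \tag{2.3}$$
It counts the moment conditions at $\beta_0$ that cannot be predicted from those at $\beta$.

**Proposition 1.** *Fix $\beta\ne\beta_0$. Let $c_1,\dots,c_k$ be the canonical correlations between $Rb_0$ and $Rb$, and let $s_i=(1-c_i^2)^{1/2}$. Then $s_i>0$. After separate rotations of $S$ and $T$, the means under $\beta$ are*
$$ES_i=s_ir_i,\qquad ET_i=c_ir_i,\qquad r\in\mathbb R^k\text{ unrestricted}. \tag{2.4}$$
*The matrix $P_\beta-P_0$ has eigenvalues $\pm s_i$, and*
$$\lambda(\beta,\mu)=\sum_i s_i^2r_i^2,\qquad d(\beta)=\sum_i s_i^2=\tfrac12\|P_\beta-P_0\|_F^2.$$

### 2.2 Kronecker and Diagonal Variance Matrices

We measure the departure from a Kronecker product by
$$K=K(\Sigma)=\min\{K\ge1:\ \Omega\otimes\Xi\le\Sigma\le K\,\Omega\otimes\Xi\text{ for some positive definite }\Omega_{2\times2},\ \Xi_{k\times k}\}.$$
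Homoskedastic errors have $K=1$, and then all the $s_i$ are equal. If the reduced-form errors are independent across observations, with variances between $\Omega$ and $\bar K\Omega$, then $K\le\bar K$.

Our lower bounds use *diagonal designs*. Take $\beta_0=0$, and let the rows of $R$ be independent with variances
$$\begin{pmatrix}1&\omega_i\\ \omega_i&\omega_i^2+g_i^{-2}\end{pmatrix},\qquad g_i>0.$$
Such designs arise when the instruments are group indicators and the error variance differs across groups. Here $S_i=R_{i1}$ and $T_i=g_i(R_{i2}-\omega_iR_{i1})$. With $x=1/\beta$,
$$\tau_i=g_i(x-\omega_i)\nu_i,\qquad s_i^2=\frac1{1+g_i^2(x-\omega_i)^2}. \tag{2.5}$$

## 3. The Maximin Power Envelope

The two-sided envelope of MM is $G(\sqrt\lambda)$. The test that attains it depends on the direction of $\mu$. To account for our ignorance of that direction, define
$$\mathcal P(\beta,\lambda)=\sup_\phi\ \inf_{\mu:\ \lambda(\beta,\mu)\ge\lambda}E_{\beta,\mu}\phi,\qquad \beta\neq\beta_0,\ \lambda>0,$$
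where the supremum is over all level-$\alpha$ tests. Define $\mathcal P_{SU}$ in the same way over SU tests. The competing tests may depend on $\beta$, $\lambda$ and $\Sigma$. When $K=1$, the level sets of $\lambda(\beta,\cdot)$ are the orbits of the orthogonal group in AMS06. The maximin criterion therefore takes the place of invariance, and it is available for every $\Sigma$.

**Theorem 1.** *For any $k$, $\Sigma$, $\beta\ne\beta_0$ and $\lambda>0$, let $h^2=\lambda^2/(\lambda+d(\beta))$. Then*
$$\mathcal P(\beta,\lambda)\le\alpha+\tfrac12\big(e^{4h^2}-1\big)^{1/2}.$$
*If $h^2\ge16/\alpha$, then $\mathcal P(\beta,\lambda)\ge1-16/h^2$.*

Thus the envelope rises from $\alpha$ to one when $\lambda$ is of order $1+\sqrt{d(\beta)}$. The AR test needs order $\sqrt k$ at every $\beta$.

The next theorem gives the exact envelope. Let $\bar s=\max_is_i$ and $d^*=\sum_i2s_i^2/(2-s_i^2)$, so that $d\le d^*\le2d$.

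**Theorem 2.** *Consider any sequence of values of $(k,\Sigma,\beta,\lambda)$.*

*(i) If $\bar s^2/(1+d)\to0$, then $\mathcal P(\beta,\lambda)-\Phi\big(\lambda/\sqrt{\lambda+d^*}-z_\alpha\big)\to0$.*

*(ii) If $\bar s\to0$, then $\mathcal P_{SU}(\beta,\lambda)-G\big(\lambda/\sqrt{\lambda+d}\big)\to0$.*

**Comments: 1.** The condition in (i) holds if $d\to\infty$ or $\bar s\to0$. By Lemma B.2, it holds for every $\beta$ when $k\to\infty$ and $K$ is bounded.

**2.** Part (ii) reduces to the envelope of MM when $d\to0$. The factor $1+d/\lambda$ by which the noncentrality falls is the testing counterpart of the variance inflation in Bekker (1994) and Newey and Windmeijer (2009).

## 4. An Adaptive Two-Sided Test

The tests behind Theorem 1 know $\beta$. The $LR$ statistic handles unknown $\beta$ by maximizing $W_\beta$, and so it compares variables with very different variances. Values of $\beta$ with large $d(\beta)$ can then drive the critical value, which hides alternatives with small $d(\beta)$. We put all values of $\beta$ on a common scale. Let
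$$\ell(\beta)=1+\log\min\Big\{\frac{k}{\max\{d(\beta),1\}},\,K\Big\},\qquad \rho(\beta)=\ell(\beta)+\sqrt{d(\beta)\ell(\beta)}, \tag{4.1}$$
and
$$\psi(S,T)=\sup_\beta\frac{\max\{W_\beta(S,T),\,W_\beta(-S,T)\}}{\rho(\beta)}. \tag{4.2}$$
The *standardized conditional likelihood ratio* (SCLR) test rejects when $\psi(S,T)>\kappa(T)$. Here $\kappa(t)$ is the $1-\alpha$ quantile of $\psi(S,t)$ for $S\sim N(0,I_k)$. The test has no tuning parameter. Like the CLR test, it involves a maximization over the scalar $\beta$.

**Proposition 2.** *For every $k$ and $\Sigma$, the SCLR test is similar, SU and unbiased. When $k=1$ it is the AR test.*

### 4.1 Finite-Sample Power

**Theorem 3.** *There is a universal constant $C$ such that, for all $k$, $\Sigma$, $\alpha$, $\beta$ and $\mu$,*
$$P_{\beta,\mu}(\text{SCLR rejects})\ \ge\ 1-\frac C\alpha\exp\Big(-\frac{\lambda(\beta,\mu)}{C\rho(\beta)}\Big).$$
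*The same bound holds for the CLR test with $\rho(\beta)$ replaced by $\bar\rho=\sup_\beta\rho(\beta)\le3\sqrt k$.*

Together with Theorem 1, this compares the SCLR test with every competitor, in every design and at every $\beta$.

**Corollary 1.** *Let $\varepsilon\in(0,1)$. Suppose some level-$\alpha$ test has power at least $\alpha+\varepsilon$ at $\beta$ for all $\mu$ with $\lambda(\beta,\mu)\ge\lambda_0$. Then the SCLR test has power at least $1-\varepsilon$ at $\beta$ whenever*
$$\lambda(\beta,\mu)\ge C_{\alpha,\varepsilon}\,\ell(\beta)\,\lambda_0,$$
*where $C_{\alpha,\varepsilon}$ depends only on $\alpha$ and $\varepsilon$.*

**Comments: 1.** The factor $\ell(\beta)$ is at most $1+\log\min\{k,K\}$. It can be read as the increase in sample size needed to match a competitor who knows $\beta$. It is bounded under bounded heteroskedasticity, however many instruments there are.

**2.** One may replace $K$ in (4.1) by any upper bound, including $\infty$. Proposition 2 and Theorem 3 then hold with the new $\rho$.

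**3.** For the CLR test, Theorem 3 lowers the sufficient noncentrality from the order $k\log k$ in Moreira, Ridder and Sharifvaghefi (2026) to at most order $\sqrt k$. By Theorem 1, the CLR test is within a logarithmic factor of optimal at the values of $\beta$ where $d(\beta)$ is largest. Section 6 shows that it can be far from optimal elsewhere.

### 4.2 The Cost of Adaptation

For $0\le d\le k$, let
$$\ell_k(d)=\log\frac{ek}{\max\{d,1\}},\qquad \rho_k(d)=\ell_k(d)+\sqrt{d\,\ell_k(d)}.$$
Then $\rho(\beta)\le\rho_k(d(\beta))$ for every $\Sigma$. The next theorem shows that no test has a better guarantee.

**Theorem 4.** *Let $k\ge1$, $d\in(0,k]$ and $\varepsilon\in(0,1)$. There is a diagonal design in which every level-$\alpha$ test has power at most $\alpha+\varepsilon$ at some $(\beta,\mu)$ with*
$$d/2\le d(\beta)\le d\qquad\text{and}\qquad\lambda(\beta,\mu)\ge\varepsilon^2\rho_k(d)/8.$$

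Theorems 3 and 4 identify $\rho_k(d)$, up to constants, as the adaptive minimax rate of the HAC-IV model. It runs from $\log(ek)$ for bounded $d$ to $\sqrt k$ for $d=k$. Over Kronecker variances the rate is $1+\sqrt d$, by Theorems 1 and 3. The SCLR test attains both rates.

## 5. Asymptotic Theory

### 5.1 Strong and Many Weak Instruments

We now show that standardization costs no power in the regular case.

**Assumption MWIV.** Along a sequence of values of $(k,\Sigma,\beta,\mu)$ in (2.1): (a) $K(\Sigma)$ is bounded; (b) $d(\beta)/k\to0$; (c) $\lambda^2/(\lambda+d(\beta))\to h^2\in(0,\infty)$, where $\lambda=\lambda(\beta,\mu)$.

This covers strong instruments with local alternatives, where $k$ is fixed and $d\to0$. It also covers growing $k$ with a concentration parameter that may be much smaller than $k$.

**Theorem 5.** *Under Assumption MWIV, the powers of the SCLR, CLR and LM tests converge to $G(h)$.*

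**Comment.** Conditions (a) and (b) imply $\bar s\to0$, by Lemma B.2. Hence $G(h)$ is the limit of the envelope $\mathcal P_{SU}$ in Theorem 2(ii). If instead $h=\infty$, SCLR power tends to one by Theorem 3. The SCLR test is therefore asymptotically maximin among SU tests, with the exact constant.

### 5.2 Estimated Variance

For fixed $k$, normality and known variance can be dropped in the usual way.

**Assumption 1.** With $a_n=(\beta_n,1)'$, $\operatorname{vec}(R_n)-a_n\otimes\mu_n\to_dN(0,\Sigma)$ and $\widehat\Sigma_n\to_p\Sigma$, where $\Sigma$ is positive definite.

**Proposition 3.** *Let Assumption 1 hold, and compute the tests with $\widehat\Sigma_n$ in place of $\Sigma$.*

*(i) If $(\beta_n,\mu_n)\to(\beta,\mu)$, the rejection probability of the SCLR test converges to its value in (2.1).*

*(ii) If $\|\mu_n\|\to\infty$ and $(\beta_n-\beta_0)\mu_n$ is bounded, the SCLR and LM tests agree with probability tending to one.*

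*(iii) If $\beta_n=\beta_0$, the SCLR rejection probability tends to $\alpha$ for every sequence $\mu_n$.*

## 6. Power Comparison

Consider the diagonal design with one relevant and $k-1$ irrelevant instruments:
$$(g_1,\omega_1)=(g^2,1),\qquad (g_i,\omega_i)=(g,0)\ \text{ for }i\ge2,\qquad \beta=1,\qquad\mu=(\sqrt\lambda,0,\dots,0)'. \tag{6.1}$$
Here $\lambda(\beta,\mu)=\lambda$ and $d(1)=1+(k-1)/(1+g^2)$. At the true $\beta$ the irrelevant instruments add almost no degrees of freedom. At distant values of $\beta$ they add nearly $k-1$.

**Theorem 6.** *(i) Fix $k\ge5$ and any $\lambda>0$. As $g\to\infty$, the power of the CIL test in (6.1) tends to $\alpha$.*

*(ii) Let $k\to\infty$, $\lambda/\log k\to\infty$ and $\lambda/\sqrt k\to0$. There is a sequence $g=g_k$ for which the power of the SCLR test in (6.1) tends to one, while the limit superior of power is at most $\alpha$ for the CLR test, the CIL test, and every level-$\alpha$ test based on $(AR,LM,T)$.*

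**Comments: 1.** The last class includes the AR, LM, CQLR and CLC tests. Failures of the LM and CQLR tests were found earlier by Moreira, Ridder and Sharifvaghefi (2026). The statement about the CLR test is consistent with their results, which hold $k$ fixed.

**2.** By Theorems 3 and 6, the largest ratio between the noncentrality needed by the CLR test and the rate $\rho_k(d)$ is of order $\sqrt k/\log k$.

**3.** The theorem makes no claim about the MM1-SU and MM2-SU tests of MM. Theorems 1, 2 and 4 bound their power, as they do for any SU test.

## 7. Concluding Remarks

For an over-identified model with HAC errors, the information about an alternative is summarized by the noncentrality $\lambda$ and the degrees of freedom $d(\beta)$. The SCLR test is similar and unbiased, attains the adaptive minimax rate over all variance matrices, and attains the exact envelope in the regular case.

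Some questions remain open. The constants in Theorems 3 and 4 are not sharp, and we report no simulations, so the size of the gains at small $k$ is unknown. For an individual design with large $K$, our upper and lower bounds can differ by the factor $\ell(\beta)$. Variance estimation is treated only for fixed $k$. Finally, $d(\beta)$ is defined for any set of moment conditions, which suggests extensions to several endogenous regressors and to nonlinear models.

## Appendix A: Proofs for Sections 2 and 3

**Proof of Proposition 1.** Let the columns of $(B_1',B_2')'$ be an orthonormal basis of $L_\beta$. Since $B_1'B_1+B_2'B_2=I_k$, we can choose the basis so that both terms are diagonal, say with entries $s_i^2$ and $c_i^2$. Rotating $S$ and $T$ then gives (2.4). The matrix $B_1$ is invertible because $\mu\mapsto\nu$ is, so $s_i>0$.

The coordinates of $Rb$ span the same linear forms as the standardized variables $c_iS_i-s_iT_i$. Those of $Rb_0$ span the same forms as the $S_i$. Hence the $c_i$ are the canonical correlations, and (2.3) equals $k-\sum c_i^2$. Finally, $P_\beta-P_0$ is block diagonal with blocks $\begin{pmatrix}s_i^2&s_ic_i\\ s_ic_i&-s_i^2\end{pmatrix}$, whose eigenvalues are $\pm s_i$. ∎

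We use the following decomposition repeatedly. With $v_\beta=(P_\beta-P_0)m$ and $Y_\beta=U'(P_\beta-P_0)U$,
$$W_\beta=\begin{cases}\ \ \,\|v_\beta\|^2+2v_\beta'U+Y_\beta,&m\in L_\beta,\\ -\|v_\beta\|^2+2v_\beta'U+Y_\beta,&m\in L_0.\end{cases} \tag{A.1}$$
In the first case $\|v_\beta\|^2=\lambda(\beta,\mu)$. In both cases $EY_\beta=0$ and $\operatorname{Var}W_\beta=4\|v_\beta\|^2+4d(\beta)$.

If $Q_0$ and $Q_1$ are distributions with likelihood ratio $L$, then every test satisfies
$$E_1\phi-E_0\phi=E_0(\phi-\tfrac12)(L-1)\le\tfrac12(E_0L^2-1)^{1/2}. \tag{A.2}$$

**Lemma A.1.** *Let $s^2+c^2=1$ and $\sigma>0$. Let $Q_1$ be the equal mixture of $N(\pm\sigma(s,c)',I_2)$ and $Q_0$ the equal mixture of $N(\pm\sigma(0,c)',I_2)$. Then $E_0L^2\le\exp(\min\{\sigma^2s^2,\,2\sigma^4s^2\})$.*

*Proof.* Put $\nu=\sigma s$ and $\tau=\sigma c$. Then $L=e^{-\nu^2/2}(\cosh\nu S+\tanh(\tau T)\sinh\nu S)$, so
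$$E_0L^2=\cosh\nu^2+E_0\tanh^2(\tau T)\,\sinh\nu^2\le e^{\nu^2}.$$
Also $E_0\tanh^2(\tau T)\le\min\{1,\tau^2(1+\tau^2)\}\le2\tau^2$. Therefore
$$E_0L^2\le(1+2\tau^2\nu^2)\cosh\nu^2\le\exp(2\tau^2\nu^2+\nu^4/2)\le\exp(2\sigma^4s^2).\qquad∎$$

**Proof of Theorem 1.** In (2.4), draw $r_i=\pm\sigma$ independently, with $\sigma^2=\lambda/d$. Every draw has noncentrality $\lambda$. Compare with the mixture of the matched nulls. Lemma A.1 gives $E_0L^2\le\exp(\min\{\lambda,2\lambda^2/d\})$. If $\lambda\le d$ then $2\lambda^2/d\le4h^2$, and otherwise $\lambda\le2h^2$. The upper bound follows from (A.2).

For the lower bound, reject when $W_\beta>\lambda/2$. By (A.1) and Chebyshev's inequality, the null rejection probability is at most
$$\frac{4(\|v_\beta\|^2+d)}{(\|v_\beta\|^2+\lambda/2)^2}\le\frac2\lambda+\frac{16d}{\lambda^2}\le\frac{16}{h^2}\le\alpha.$$
At noncentrality $\lambda_1\ge\lambda$, the acceptance probability is at most $16(\lambda_1+d)/\lambda_1^2\le16/h^2$. ∎

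**Proof of Theorem 2.** We may pass to subsequences. Assume that $\lambda/\sqrt{\lambda+d^*}\to h\in[0,\infty]$ and that $d$ converges in $[0,\infty]$. Then $d\to\infty$ or $\bar s\to0$, and $d^*/d\to1$ in the second case. Theorem 1 settles $h=0$ in both parts, and $h=\infty$ in part (i). When $h>0$, $\lambda$ is bounded away from zero. Let $w_i=2/(2-s_i^2)$, so that
$$d^*=\sum w_is_i^2,\qquad w_i(c_i^2+s_i^2/2)=1,\qquad w_ic_i\le1.$$

*Attainment in (i).* Use the conditional test based on
$$V=\sum_iw_i\{s_ic_iS_iT_i+s_i^2(S_i^2-1)/2\}.$$
Take any sequence of alternatives with noncentrality $\lambda_1\ge\lambda$. Put $\sigma^2=\lambda_1+d^*$, and suppose $\lambda_1/\sigma\to h_1\in[h,\infty]$. Given $T$, the null mean of $V$ is zero and its null variance is
$$v(T)=\sum w_i^2(s_i^2c_i^2T_i^2+s_i^4/2),\qquad Ev(T)=d^*+\sum w_i^2c_i^4\nu_i^2\le\sigma^2.$$
Under the alternative, given $T$,
$$V=\lambda_1+\sum w_is_ic_i\nu_i(T_i-\tau_i)+\sum w_is_i^2\nu_i(S_i-\nu_i)+V_0,$$
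where $V_0$ is $V$ evaluated at $(S-\nu,T)$ and has the null conditional law. The two sums are $O_p(\bar s\sqrt{\lambda_1})$. If $h_1=\infty$, Chebyshev's inequality shows that power tends to one.

Suppose $h_1<\infty$. Then $\bar s\to0$, or else $d\to\infty$ and $\lambda_1/\sigma^2\to0$. In either case
$$\bar s/\sigma\to0,\qquad \bar s\sqrt{\lambda_1}/\sigma\to0,\qquad Ev(T)/\sigma^2\to1.$$
The function $\sqrt{v(\cdot)}$ is $\bar s$-Lipschitz, so $v(T)/\sigma^2\to_p1$. For $j\ge3$, the $j$th conditional cumulant of $V_0$ is at most a constant times $\bar s^{2(j-2)}v(T)$. Hence $V_0/\sigma$ is conditionally asymptotically standard normal. Power converges to $\Phi(h_1-z_\alpha)\ge\Phi(h-z_\alpha)$.

*Attainment in (ii).* Reject when $|\sum s_ic_iS_iT_i|>z_{\alpha/2}(\sum s_i^2c_i^2T_i^2)^{1/2}$. This test is SU. Its conditional power is $G$ evaluated at
$$\frac{\sum s_ic_i\nu_iT_i}{(\sum s_i^2c_i^2T_i^2)^{1/2}}\ \ge\ \frac{\lambda_1(1+o_p(1))}{\sqrt{\lambda_1+d}+O_p(\bar s)}\ \ge\ (1+o_p(1))\frac{\lambda}{\sqrt{\lambda+d}}.$$

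*Upper bounds.* Let $0<h<\infty$. We use the following fact, which underlies the envelope of MM. If $S\sim N(\nu,I_k)$, a test with $E\phi=\alpha$ and $E\phi S=0$ at $\nu=0$ has power at most $G(\|\nu\|)$. By completeness, it applies to any SU test conditionally on $T$.

If $d\to0$, then $\lambda\to h^2$. Comparing one alternative with its matched null gives the bounds $\Phi(\sqrt\lambda-z_\alpha)$ and $G(\sqrt\lambda)$, as required.

Otherwise $\lambda/d$ and $\lambda^2/d$ are bounded, and $\bar s^2/d\to0$. Fix $\delta>0$ and put $\lambda_\delta=(1+\delta)\lambda$. Draw $r_i\sim N(0,\sigma_i^2)$ independently, with $\sigma_i^2=\lambda_\delta w_i/d^*$. The noncentrality has mean $\lambda_\delta$ and variance $O(\lambda^2\bar s^2/d)$, so it exceeds $\lambda$ with probability tending to one.

This mixture and the mixture of matched nulls are centered normal distributions. After standardizing by the null variance, their variances are $I+B$ and $I$, where $B$ is block diagonal with blocks
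$$\begin{pmatrix}\sigma_i^2s_i^2&f_i\\ f_i&0\end{pmatrix},\qquad f_i=\frac{\sigma_i^2s_ic_i}{(1+\sigma_i^2c_i^2)^{1/2}}.$$
If $d\to\infty$ then $\max_i\sigma_i^2\to0$. If $d$ is bounded then $\bar s\to0$ and $\sigma_i^2\sim\lambda_\delta/d$. In both cases $\|B\|\to0$ and
$$\tfrac12\|B\|_F^2=\sum(\sigma_i^4s_i^4/2+f_i^2)=\frac{\lambda_\delta^2}{\lambda_\delta+d^*}+o(1).$$
Along a subsequence this has a limit $h_\delta^2\le(1+\delta)^2h^2$.

In terms of the eigenvalues $e_j$ of $B$ and independent standard normals $\zeta_j$, the log-likelihood ratio under the null is $\frac12\sum\{\zeta_j^2e_j/(1+e_j)-\log(1+e_j)\}$. It converges in law to $N(-h_\delta^2/2,h_\delta^2)$. The Neyman–Pearson lemma and Le Cam's third lemma bound the limiting average power by $\Phi(h_\delta-z_\alpha)$.

For (ii), under the alternative mixture $S$ is conditionally normal given $T$. Its conditional variance exceeds $I_k$ by a diagonal matrix with entries at most $\sigma_i^2s_i^2$, and $\sum\sigma_i^4s_i^4=O(\bar s^2)\to0$. So the variance may be replaced by $I_k$ at a vanishing cost in total variation. The squared norm of the conditional mean is distributed as $\sum f_i^2\zeta_i^2$, which converges in probability to $h_\delta^2$. Hence SU tests have limiting average power at most $G(h_\delta)$. Letting $\delta\downarrow0$ completes the proof. ∎

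## Appendix B: The Curve of Alternatives

A dot denotes a derivative, and a star the conjugate transpose.

**Lemma B.1.** *Let $B(x)$ be a complex matrix polynomial with full column rank at every real $x$. Let $P(x)$ be the orthogonal projection on its column space, and let $2\delta$ be the degree of $p(x)=\det B(x)^*B(x)$. Then*
$$\int_{\mathbb R}\|\dot P(x)\|_1\,dx\le2\pi\delta.$$

*Proof.* We use induction on $\delta$. By the Cauchy–Binet formula, $p$ is the sum of the squared moduli of the maximal minors of $B$. If $\delta=0$, the minors are constant, and so is the column space.

Let $\delta\ge1$. The polynomial $p(z)=\det B(\bar z)^*B(z)$ has a root $z$, which is not real. Choose $v\ne0$ with $B(\bar z)^*B(z)v=0$. If $B(z)v=0$, put $V(x)=I$. Otherwise put $w=B(z)v/\|B(z)v\|$ and
$$V(x)=I-ww^*+\frac{x-z}{x-\bar z}\,ww^*.$$
In both cases $V(x)$ is unitary for real $x$, and $\int\|\dot V\|_1\,dx\le\int2|\operatorname{Im}z|\,|x-z|^{-2}dx=2\pi$.

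The product $\tilde B=VB$ is a polynomial, because $w^*B(\bar z)=0$ in the second case. It has the same $p$ as $B$, and $\tilde B(z)v=0$. Multiply $\tilde B$ on the right by a constant invertible matrix with first column $v$, and divide the first column of the result by $x-z$. This leaves the column space unchanged at real $x$ and lowers $\delta$ by one.

By induction, $\tilde P=VPV^*$ has length at most $2\pi(\delta-1)$. Now $P-I/2=V^*(\tilde P-I/2)V$ and $\|\tilde P-I/2\|=1/2$. Differentiating gives $\|\dot P\|_1\le\|\dot{\tilde P}\|_1+\|\dot V\|_1$, and the claim follows. ∎

The space $L_\beta$ is the column space of $\Gamma\Sigma^{-1/2}(a\otimes I_k)$, which is affine in $\beta$. Hence
$$\int\|\dot P_\beta\|_1\,d\beta\le2\pi k\quad\text{for every }\Sigma. \tag{B.1}$$

**Lemma B.2.** *There is a parametrization of $\beta\in\mathbb R\cup\{\infty\}$ by $\theta\in[-\pi/2,\pi/2]$, with $\theta=0$ at $\beta_0$, such that $P_\beta-P_0=\theta F(\theta)$ and:*

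*(a) $F(\theta)$ is symmetric with trace zero, and $\|F\|,\|\dot F\|,\|\ddot F\|\le CK^4$;*

*(b) every singular value of $F(\theta)$ is at least $1/(2\sqrt K)$;*

*(c) $F(0)=\begin{pmatrix}0&A\\A'&0\end{pmatrix}$, where $A$ is a nonzero multiple of $\Sigma_{00}^{-1/2}D^{-1}$.*

*In particular, $\bar s\le CK^4|\theta|$ and $d(\beta)\ge k\theta^2/(4K)$.*

*Proof.* Take $\Omega$ and $\Xi$ from the definition of $K$, and let $J=\Gamma\Sigma^{-1/2}(\Omega\otimes\Xi)^{1/2}$. Its singular values lie in $[K^{-1/2},1]$. Let $\theta$ be the signed angle between the lines spanned by $\Omega^{-1/2}a_0$ and $\Omega^{-1/2}a$. Let $o(\theta)$ be the unit vector at angle $\theta$ from $\Omega^{-1/2}a_0$. Then $L_\beta$ is the column space of $B(\theta)=J(o(\theta)\otimes I_k)$.

All derivatives of $B$ have norm at most one, and $\|(B'B)^{-1}\|\le K$. So the first three derivatives of $P(\theta)=B(B'B)^{-1}B'$ have norm at most $CK^4$. Since $F(\theta)=\int_0^1\dot P(u\theta)\,du$ and $\operatorname{tr}P=k$, part (a) follows.

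The vector $y=J(o(\theta)\otimes v)$ is at distance at least $K^{-1/2}|\sin\theta|\,\|v\|\ge K^{-1/2}|\sin\theta|\,\|y\|$ from $L_0$. Thus $s_i\ge K^{-1/2}|\sin\theta|$ for all $i$. Proposition 1 and continuity at $\theta=0$ give (b).

Differentiating $P^2=P$ shows that the diagonal blocks of $\dot P(0)$ vanish. Differentiating $P_\beta m=m$ at fixed $\mu$ gives $AD\mu=\dot\beta(0)\,\Sigma_{00}^{-1/2}\mu$, which is (c). ∎

We also need two known inequalities. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) states that, for symmetric $B$ and $u\ge0$,
$$P\big(|U'BU-\operatorname{tr}B|>C(\sqrt u\,\|B\|_F+u\|B\|)\big)\le2e^{-u}. \tag{B.2}$$
Given (B.2), the next lemma is Theorem 3.5 of Dirksen (2015), with the chaining functionals bounded by entropy integrals as in his Section 2.

**Lemma B.3.** *Let $\mathcal B$ be a bounded set of symmetric matrices that contains $0$. Let $N_F$ and $N_{op}$ be its covering numbers in the Frobenius and operator norms, and $\Delta_F$ and $\Delta_{op}$ the suprema of these norms over $\mathcal B$. For $u\ge1$, with probability at least $1-e^{-u}$,*
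$$\sup_{B\in\mathcal B}|U'BU-\operatorname{tr}B|\le C\Big\{\int_0^{\Delta_F}\!\sqrt{\log N_F(\epsilon)}\,d\epsilon+\int_0^{\Delta_{op}}\!\log N_{op}(\epsilon)\,d\epsilon+\sqrt u\,\Delta_F+u\Delta_{op}\Big\}.$$

## Appendix C: Proofs for Section 4

**Proof of Proposition 2.** Fix $t$. The upper left block of $P_\beta-P_0$ is positive semidefinite, so $W_\beta(\cdot,t)$ is convex. Hence $\psi(\cdot,t)$ is convex, even and continuous. It is nonnegative because $W_{\beta_0}=0$, it vanishes at the origin, and it is unbounded.

Its positive level sets are boundaries of convex sets, so they have measure zero. If $t\neq0$, its zero set lies in the hyperplane $\{S:S'At=0\}$, by Lemma B.2(c). If $t=0$, its zero set is the origin. The null law of $\psi(S,t)$ therefore has no atoms and has support $[0,\infty)$. It follows that the conditional null rejection probability is exactly $\alpha$. The test is even in $S$, so it is SU.

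Given $T=t$, the acceptance region is convex and symmetric about the origin. By the theorem of Anderson (1955), its probability under $N(\nu,I_k)$ is largest at $\nu=0$. Since $S$ and $T$ are independent, the test is unbiased. When $k=1$, the acceptance region is the symmetric interval of null probability $1-\alpha$. ∎

The main step toward Theorem 3 is a null tail bound that is uniform in $k$, $\Sigma$ and $\mu$.

**Lemma C.1.** *For every $m\in L_0$ and $u\ge1$, $\;P\big(\sup_\beta W_\beta/\rho(\beta)>Cu\big)\le3e^{-u}$.*

*Proof.* Let $\ell_K=\log(eK)$ and $\rho^K(d)=\ell_K+\sqrt{d\ell_K}$. Then $\rho(\beta)=\min\{\rho_k(d(\beta)),\rho^K(d(\beta))\}$. Since $\log d\le\sqrt d$, we have $\log(ek)\le\rho_k(d)$ for all $d$. Therefore
$$\log(e\min\{k,K\})\le\rho(\beta). \tag{C.1}$$
If $m\ne0$ and $\beta\neq\beta_0$, let $e_\beta=v_\beta/\|v_\beta\|$. By (A.1),
$$W_\beta\le(e_\beta'U)^2+Y_\beta .$$
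If $m=0$, then $W_\beta=Y_\beta$ and Step 1 is not needed.

*Step 1: the linear term.* The vector $v_\beta$ is a polynomial in $\beta$ of degree at most $2k$, divided by a positive scalar polynomial. Cancel the common factors of its entries and apply Lemma B.1 with one column. The matrices $e_\beta e_\beta'$ then lie on a curve of nuclear length at most $4\pi k$.

Also $e_\beta=\pm F(\theta)m/\|F(\theta)m\|$. By Lemma B.2, they lie on a curve of nuclear length at most $CK^5$. The set formed by these matrices and $0$ thus has covering numbers at most $2+C\min\{k,K^5\}/\epsilon$ in both norms. By Lemma B.3 and (C.1), with probability at least $1-e^{-u}$,
$$(e_\beta'U)^2\le Cu\log(e\min\{k,K\})\le Cu\,\rho(\beta)\quad\text{for all }\beta.$$

*Step 2: the quadratic term, in terms of $k$.* A difference of two orthogonal projections has operator norm at most one. Its squared Frobenius norm is therefore at most its nuclear norm. By (B.1), the curve $P_\beta$ can be cut into at most $1+2\pi k/\epsilon^2$ arcs of nuclear length at most $\epsilon^2$. Each arc has diameter at most $\epsilon$ in both the Frobenius and the operator norm.

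For $1\le q\le k$, apply Lemma B.3 to $\{P_\beta-P_0:d(\beta)\le q\}$. Here $\Delta_F\le\sqrt{2q}$ and $\Delta_{op}\le1$, and both covering numbers are at most $1+2\pi k/\epsilon^2$. With probability at least $1-e^{-u}$,
$$\sup_{d(\beta)\le q}|Y_\beta|\le C\Big\{\sqrt{q\log(ek/q)}+\log(ek)+\sqrt{qu}+u\Big\}. \tag{C.2}$$
Use (C.2) with $q_j=k2^{-j}$ and $u_j=u+j+1$, for $0\le j\le\log_2k$. All these bounds hold together with probability at least $1-e^{-u}$.

Given $\beta$, take the largest such $j$ with $d=d(\beta)\le q_j$. Then $\max\{d,1\}\le q_j\le2\max\{d,1\}$, so $j+1\le C\ell_k(d)$ and $u_j\le Cu\,\ell_k(d)$. Hence $|Y_\beta|\le Cu\,\rho_k(d(\beta))$ for all $\beta$.

*Step 3: the quadratic term, in terms of $K$.* Define the norm $\|B\|_\circ=\max\{\sqrt{\ell_K}\|B\|_F,\ \ell_K\|B\|\}$. The ratio $\|B\|_\circ/\|I\|_\circ$ lies between the smallest and largest singular values of $B$. By Lemma B.2, the map $\theta\mapsto\bar F(\theta)=F(\theta)/\|F(\theta)\|_\circ$ is $CK^5$-Lipschitz in this norm.

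The set formed by the $\bar F(\theta)$ and $0$ has $\Delta_F\le\ell_K^{-1/2}$ and $\Delta_{op}\le\ell_K^{-1}$. Both $N_F(\epsilon\ell_K^{-1/2})$ and $N_{op}(\epsilon\ell_K^{-1})$ are at most $2+CK^5/\epsilon$. Lemma B.3 gives $\sup_\theta|U'\bar F(\theta)U|\le Cu$ with probability at least $1-e^{-u}$. On that event,
$$|Y_\beta|\le Cu\,\|P_\beta-P_0\|_\circ\le Cu\,\rho^K(d(\beta))\quad\text{for all }\beta.$$
The three steps together prove the lemma. ∎

**Proof of Theorem 3.** Under the null, $(-S,T)$ has the same law as $(S,T)$. Lemma C.1 therefore gives $P_0(\psi>y)\le Ce^{-y/C}$ for all $y\ge0$ and all null distributions $P_0$.

Fix an alternative with $\lambda>0$, let $P_0$ be its matched null, and put $y=\lambda/(2\rho(\beta))$. On the event $\kappa(T)>y$, the conditional null probability that $\psi>y$ is at least $\alpha$. Since $T$ has the same law under both distributions,
$$P_{\beta,\mu}(\kappa(T)>y)\le\alpha^{-1}P_0(\psi>y)\le C\alpha^{-1}e^{-y/C}.$$
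By (A.1) and (B.2),
$$P_{\beta,\mu}(W_\beta\le\lambda/2)\le e^{-\lambda/128}+2\exp\big(-\min\{\lambda^2/d,\lambda\}/C\big)\le Ce^{-y/C}.$$
The last step uses $\lambda\ge y$ and $\lambda^2/d\ge y^2\ge y-1$. Outside these two events, $\psi\ge W_\beta/\rho(\beta)>y\ge\kappa(T)$, and the test rejects.

For the CLR test, $LR/\bar\rho\le\psi$, so the same argument applies to $LR/\bar\rho$ with $y=\lambda/(2\bar\rho)$. Finally, $\bar\rho\le\log(ek)+\sqrt k\le3\sqrt k$. ∎

**Proof of Corollary 1.** By Theorem 1, $\lambda_0^2/(\lambda_0+d)\ge\frac14\log(1+4\varepsilon^2)$. Hence $\lambda_0\ge c_\varepsilon(1+\sqrt d)$ for some $c_\varepsilon>0$. Since $\rho(\beta)\le\ell(\beta)(1+\sqrt d)$, Theorem 3 gives the result. ∎

**Proof of Theorem 4.** Replacing $y_1$ by $y_1-\beta_0y_2$, we may take $\beta_0=0$. Put
$$q=\lceil d\rceil,\quad M=\lfloor k/q\rfloor,\quad s^2=\frac{3d}{4q},\quad c=\sqrt{1-s^2},\quad \lambda=\frac{\varepsilon^2\rho_k(d)}8,\quad\sigma^2=\frac{\lambda}{qs^2}.$$
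Form $M$ disjoint blocks of $q$ instruments. Set $\omega_i=j$ on block $j$, $\omega_i=0$ on any remaining instruments, and $g_i=g$ for all $i$. Define $\beta_j$ by $1/\beta_j=j+c/(sg)$. By (2.5), at $\beta_j$ we have $s_i=s$ on block $j$, and $s_i\to0$ elsewhere as $g\to\infty$. So $d(\beta_j)\to3d/4$.

Under both hypotheses, draw $\tau_i=\pm\sigma c$ independently for all $i$. Under the null set $\nu=0$. Under the alternative, draw $j$ uniformly, set $\beta=\beta_j$, and determine $\nu$ from (2.5). On block $j$ we have $(\nu_i,\tau_i)=\pm\sigma(s,c)$, so the noncentrality is at least $\lambda$. Elsewhere $\nu_i\to0$.

As $g\to\infty$, the alternative mixture converges in total variation to one with likelihood ratio $L=M^{-1}\sum_jL_j$. Here $L_j$ depends only on block $j$, and under the null mixture the $L_j$ are independent with mean one. By Lemma A.1,
$$E_0L^2-1\le M^{-1}\big\{\exp(\min\{\lambda,3\lambda^2/d\})-1\big\}.$$

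Write $\ell=\ell_k(d)$. Since $1+M\ge\max\{2,\,k/(2\max\{d,1\})\}$, we have $\ell\le4\log(1+M)$. Since $\lambda\le\frac{\varepsilon^2}4\max\{\ell,\sqrt{d\ell}\}$,
$$\min\{\lambda,3\lambda^2/d\}\le\varepsilon^2\ell/4\le\varepsilon^2\log(1+M)\le\log(1+\varepsilon^2M).$$
Hence $E_0L^2-1\le\varepsilon^2$. By (A.2), for large $g$ every level-$\alpha$ test has average power at most $\alpha+\varepsilon$. Its power is then at most $\alpha+\varepsilon$ at some point in the support of the prior. ∎

## Appendix D: Proofs for Sections 5 and 6

In the notation of Lemma B.2, write $X=m_0+Y$ with $m_0\in L_0$. Then
$$W_\beta=-\theta^2\|F(\theta)m_0\|^2+\theta H(\theta),\qquad H(\theta)=2m_0'F(\theta)Y+Y'F(\theta)Y, \tag{D.1}$$
and $H(0)=2S'AT$. Let $\xi=S'AT/\|AT\|$, so that $LM=\xi^2$.

**Proof of Theorem 5.** Constants in this proof may depend on the bound for $K$. Let $\theta_1$ be the true value of $\theta$. By Lemma B.2, $\theta_1\to0$. Put
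$$\mathcal I=\|A\tau\|^2,\qquad\sigma^2=\mathcal I+\|A\|_F^2,\qquad p=\mathcal I/\sigma^2,\qquad\theta_*=\sigma/\mathcal I.$$
From $(\nu',0)'=\theta_1F(\theta_1)m$ we obtain $\nu=\theta_1A\tau+O(\theta_1^2\|\tau\|)$. Hence $\lambda\sim\theta_1^2\mathcal I$ and $d\sim\theta_1^2\|A\|_F^2$. Condition (c) becomes $|\theta_1|/\theta_*\to h$. It follows that $\theta_*\to0$ and $\sigma\ge1/\theta_*\to\infty$. The function $T\mapsto\|AT\|$ is Lipschitz and $E\|AT\|^2=\sigma^2$, so $\|AT\|/\sigma\to_p1$.

Use (D.1) with $m_0=(0,\tau')'$. The following bounds hold under the alternative and under its matched null, and also with $S$ replaced by $-S$. The derivatives of $F$ are bounded and have trace zero, so for every $\theta$
$$E|\dot H(\theta)|+E|\ddot H(\theta)|=O\big(\|\tau\|+\sqrt k+\|\tau\|\sqrt\lambda\big)=O(\sigma).$$
Thus $\sup|\dot H|\le|\dot H(0)|+\int|\ddot H|=O_p(\sigma)$. Also $H(0)=O_p(\sigma)$.

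Set $\theta=\theta_*y$. By Lemma B.2(b), $\|F(\theta)m_0\|^2/\mathcal I$ is bounded away from zero. So for large $M$, with probability arbitrarily close to one, $W_\beta<0$ whenever $|y|>M$. Uniformly on $|y|\le M$,
$$W_\beta=p^{-1}\{2y\xi-y^2+|y|\,o_p(1)\},\qquad d(\beta)=y^2\,\frac{1-p}{p^2}\,(1+o(1)). \tag{D.2}$$
On this range $d(\beta)/k\to0$, so eventually $\ell(\beta)=1+\log\min\{k,K\}$.

Pass to a subsequence along which this number tends to $\ell$ and $p\to p_0\in[0,1]$. Dividing $W_\beta$ by $\rho(\beta)$ gives $\psi=\Psi(|\xi|)+o_p(1)$, where
$$\Psi(z)=\sup_{y>0}\frac{2z-y}{p_0\ell/y+\sqrt{\ell(1-p_0)}}.$$
We have used that the denominator is bounded away from zero on $0<y\le M$. The function $\Psi$ is finite and convex on $[0,\infty)$, zero at the origin and positive elsewhere. So it is continuous and strictly increasing.

Under the matched null, $\xi$ is standard normal given $T$. Hence $\kappa(T)\to_p\Psi(z_{\alpha/2})$, and the same holds under the alternative because the law of $T$ is the same. Under the alternative, $\xi$ is conditionally normal with unit variance and mean
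$$\nu'AT/\|AT\|=\theta_1\mathcal I/\sigma+o_p(1),$$
whose absolute value tends to $h$. The powers of the SCLR and LM tests therefore converge to $G(h)$. By (D.2), $p\,LR=\xi^2+o_p(1)$, and the same argument covers the CLR test. ∎

**Proof of Proposition 3.** The index $K(\Sigma)$ is continuous, because $(1+\epsilon)^{-1}\Sigma\le\tilde\Sigma\le(1+\epsilon)\Sigma$ implies $K(\tilde\Sigma)\le(1+\epsilon)^2K(\Sigma)$. So $\psi$ is the maximum of a continuous function over the compact set $\mathbb R\cup\{\infty\}$, and it is jointly continuous in $(S,T,\Sigma)$. By the proof of Proposition 2, its conditional law has no atoms and a unique quantile. Thus $\kappa$ is continuous in $(t,\Sigma)$, and (i) follows from the continuous mapping theorem.

For (ii), let $S$ and $\Sigma$ range over compact sets and let $\|t\|\to\infty$. Use (D.1) with $m_0=(0,t')'$ and $Y=(S',0)'$. Then $H(\theta)=2S'At+O(|\theta|\,\|t\|)$. So $W_\beta<0$ unless $\theta=O(1/\|t\|)$. On that range,
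$$W_\beta=2\theta S'At-\theta^2\|At\|^2+o(1),\qquad \rho(\beta)=\ell+o(1),\qquad \ell=1+\log\min\{k,K\}.$$
Hence $\psi-LM/\ell\to0$ and $\kappa(t)-z_{\alpha/2}^2/\ell\to0$, uniformly. Along subsequences, the feasible $S$ is asymptotically normal with identity variance, and the feasible $T/\|\mu_n\|$ converges in probability to a nonzero constant. So $LM$ has a noncentral chi-square limit, which has no atoms. This proves (ii).

Under the null, every subsequence has a further subsequence covered by (i) or (ii). This gives (iii). ∎

**Proof of Theorem 6.** In (6.1), $ES=(\sqrt\lambda,0,\dots,0)'$ and $ET=0$ for every $g$. Let $S_J$ and $T_J$ collect the last $k-1$ coordinates. With $x=1/\beta$ and $y=gx$, equation (2.5) gives $W_\beta=W^{(1)}+W^{(J)}(y)$, where
$$W^{(1)}=\frac{(S_1+g^2(x-1)T_1)^2}{1+g^4(x-1)^2}-T_1^2\in[-T_1^2,S_1^2],\qquad W^{(J)}(y)=\frac{\|S_J+yT_J\|^2}{1+y^2}-\|T_J\|^2.$$

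*The CIL test.* In a diagonal design, $(a'\otimes I_k)\Sigma^{-1}(a\otimes I_k)=\beta^2\operatorname{diag}(s_i^{-2})$. Hence
$$IL=\int e^{W_\beta/2}\,\{1+g^4(x-1)^2\}^{-1/2}\,(1+g^2x^2)^{-(k-1)/2}\,dx.$$
Since $W_\beta\le S'S$, the region $|x|>1/2$ contributes $O(g^{4-k})$ to $g^3IL$. On $|x|\le1/2$, change variables to $y$. The factor $g^2\{1+g^4(x-1)^2\}^{-1/2}$ is at most $2$. For fixed $y$ it tends to one, and $W^{(1)}\to0$. By dominated convergence, for every $(S,T)$,
$$g^3IL\to\int e^{W^{(J)}(y)/2}(1+y^2)^{-(k-1)/2}\,dy.$$
The limit does not involve $S_1$, and it is strictly convex in $S_J$. Its conditional law therefore has no atoms and is supported on an interval, so the conditional quantiles converge. The CIL test converges almost everywhere to a similar test that ignores $S_1$. That test has power $\alpha$, which proves (i).

For (ii), choose $g_k\ge\sqrt k$ so large that CIL power is at most $\alpha+1/k$. Then $d(1)\le2$ and $\rho(1)\le C\log(ek)$. SCLR power tends to one by Theorem 3.

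*Tests based on $(AR,LM,T)$.* Let $w$ be the unit vector proportional to $(T_1/g^2,\,T_J'/g)'$. Given $T$, the pair $(AR,LM)$ is a function of the independent variables $w'S$ and $\|S-ww'S\|^2$. The first is normal with unit variance, and its mean is at most $\sqrt\lambda\,|T_1|/\|T_J\|\to_p0$ in absolute value. The second is $\chi^2_{k-1}$ with noncentrality at most $\lambda$.

The law of a squared norm depends only on the norm of the mean. So Lemma A.1 with $c=0$, together with (A.2), bounds the total variation distance of the second variable from the central $\chi^2_{k-1}$ by $\frac12(e^{2\lambda^2/(k-1)}-1)^{1/2}\to0$. The law of $(AR,LM,T)$ thus approaches its law under the matched null in total variation.

*The CLR test.* Let $LR_J=\sup_yW^{(J)}(y)$, which is the largest eigenvalue of $[S_J,T_J]'[S_J,T_J]$ minus $\|T_J\|^2$. Then
$$\frac{LR_J}{\sqrt k}=\frac{\zeta_1-\zeta_3}2+\sqrt{\frac{(\zeta_1-\zeta_3)^2}4+\zeta_2^2},$$
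where
$$\zeta_1=\frac{\|S_J\|^2-k}{\sqrt k},\qquad\zeta_2=\frac{S_J'T_J}{\sqrt k},\qquad\zeta_3=\frac{\|T_J\|^2-k}{\sqrt k}.$$
Along any sequence of values of $T$ for which $\zeta_3$ converges, $(\zeta_1,\zeta_2)$ converges in conditional law to independent $N(0,2)$ and $N(0,1)$ variables. So $LR_J/\sqrt k$ has a conditional limit law without atoms. Since $\zeta_3$ is tight, the CLR critical value $\kappa_{LR}(T)$ satisfies
$$\lim_{\epsilon\downarrow0}\ \limsup_{k\to\infty}P\big(|LR_J-\kappa_{LR}(T)|\le\epsilon\sqrt k\big)=0. \tag{D.3}$$

The pair $(S-\nu,T)$ has a null distribution. Both $LR(S,T)$ and $LR(S-\nu,T)$ differ from $LR_J$ by at most
$$S_1^2+(S_1-\sqrt\lambda)^2+T_1^2=O_p(1+\lambda)=o_p(\sqrt k).$$
By (D.3), the CLR test takes the same decision at $(S,T)$ and at $(S-\nu,T)$ with probability tending to one. Its power therefore has limit superior at most $\alpha$. ∎
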